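# A CAUSAL HAMILTONIAN FOR REAL CONNECTION GRAVITY ON THE INFINITE LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a lattice Hamiltonian for four-dimensional Lorentzian gravity in real SU(2) variables which is essentially self-adjoint on the span of all spin networks, has the correct classical limit, and transmits signals with finite speed. The speed limit is a Lieb–Robinson bound in operator norm, with no restriction on spins or volumes. It implies that the quantum evolution exists on the infinite cubic lattice for every bounded lapse. The construction works for every density weight $w<4/3$, including the physical value $w=1$. This range is optimal: for $w\ge4/3$, no quantization of the same lattice function has both the correct classical limit and such a bound.

&nbsp;

Thirty years after real connection variables [1] entered canonical quantum gravity, there are many candidates for the Lorentzian Hamiltonian, but little is known about the evolution they should generate. One difficulty is the inverse determinant of the triad, which makes it hard to control the operator well enough to exponentiate it. A second appears on a large or infinite graph. The local terms are unbounded and do not commute, so disturbances might cross arbitrarily many links in an arbitrarily short time.

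Loll [2] gave a lattice operator for the real Hamiltonian, with density weight two, by inverting the determinant on states of non-zero volume on a finite periodic lattice. She left open whether the Hilbert space can be consistently restricted in this way, and did not analyse the domain of self-adjointness. Thiemann's operator of weight one [3] and the cubic-graph curvature operator of [4] act on all spin networks, and essential self-adjointness has been proved in a special sector of a related model [5]. On an infinite graph, algebraic quantum gravity provides a positive master constraint on an infinite tensor product [6]. Propagation has been studied through the structure of solutions to the constraints [7]. Lieb–Robinson bounds [8] were proposed as a source of causality in [9], where suitable self-adjoint Hamiltonians are assumed. To our knowledge, neither a light cone nor an infinite-volume limit of the evolution has been proved for a loop Hamiltonian of Lorentzian gravity.

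We prove both, and determine the density weights for which such a light cone is possible. The mechanism is a count of powers. At weight one the Hamiltonian grows like the square root of the spins, while each commutator removes a full power. Iterated commutators of the local terms are therefore bounded. To make this count valid on all states, we must control configurations that are nearly degenerate or have very unequal spins on neighbouring links.

We begin with the classical theory. Let $E^a_i$ be the densitized triad and $A^i_a=\Gamma^i_a+\beta K^i_a$ the connection, with any real $\beta\ne0$. The Hamiltonian of weight two is [1]

$$
\epsilon^{ijk}E^a_iE^b_jF^k_{ab}-(1+\beta^{-2})\big(({\rm Tr}\,m)^2-{\rm Tr}\,m^2\big),\qquad m_{ij}=(A^i_a-\Gamma^i_a)E^a_j, \tag{1}
$$

and the Gauss law says that $m$ is symmetric. As in [2], we eliminate $\Gamma$ in favour of the covariant derivative $\nabla$ of $A$, acting on internal indices. Put

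$$
W_{ij}=\epsilon_{ikl}E^a_k(\nabla_aE^b_l)(E^{-1})^j_b,\qquad S=\tfrac12(W+W^T). \tag{2}
$$

The part $A-\Gamma$ of the connection contributes $m-{\rm Tr}\,m$ to $W$. By compatibility of $\Gamma$ with $E$, the rest is $\frac12\epsilon_{ikj}E^a_k\partial_a\ln|\det E|$, which is antisymmetric. Hence $S=m-{\rm Tr}\,m$ when the Gauss law holds. Up to terms quadratic in the Gauss constraint, the Hamiltonian of weight $w$ is therefore

$$
H_w=|\det E|^{\frac{w-2}{2}}\Big[\epsilon^{ijk}E^a_iE^b_jF^k_{ab}+(1+\beta^{-2})\big({\rm Tr}\,S^2-\tfrac12({\rm Tr}\,S)^2\big)\Big]. \tag{3}
$$

For $w=2$ and $\beta^2=1$ this is the expression of [2], except that we have symmetrized $W$ to remove the gradient of $\det E$. For $w=1$ and unit lapse it is, up to a constant factor, the true Hamiltonian of gravity with a dust clock [10]. It is homogeneous in $E$ of degree

$$
\kappa=\tfrac32w-1, \tag{4}
$$

so that $w<4/3$ means $\kappa<1$.

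The lattice is either $\mathbb Z^3$ or periodic of side $N\ge5$. We use Planck units and $\tau_i=-i\sigma_i/2$. A link $(n,\hat a)$ carries a holonomy $V$ and momenta $p^+$ and $p^-$ at its initial and final vertex, with $\{V,p_i^+\}=\tau_iV$ and $\{V,p_i^-\}=V\tau_i$. Writing internal vectors as matrices, we define $H_w(n)$ by substituting in (2) and (3)

$$
\begin{aligned}
E^a(n)&=\tfrac12\big(p^+(n,\hat a)+p^-(n-\hat a,\hat a)\big),\\
F^k_{ab}(n)&=-\tfrac12\sum_P{\rm Tr}\,(\tau_kV_P),\\
\nabla_aE^b(n)&=\tfrac12\big(V(n,\hat a)E^b(n+\hat a)V(n,\hat a)^{-1}\\
&\qquad-V(n-\hat a,\hat a)^{-1}E^b(n-\hat a)V(n-\hat a,\hat a)\big).
\end{aligned}\tag{5}
$$

Here $P$ runs over the four positively oriented plaquette loops based at $n$ in the $\hat a\hat b$-plane. This is the discretization of [2], with the plaquettes averaged.

Let $D(n)=\det E(n)$. A configuration is *regular* if no link momentum and no $D(n)$ vanishes. The function $H_w(n)$ depends on the set $X(n)$ of links that touch $n$ or one of its six neighbours. We measure graph distances $d$ by placing each link at its initial vertex, so $X(n)$ lies within distance 2 of $n$.

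To choose a factor ordering we use the spinor representation [11]. Each link is given a variable $z=(u_+,u_-)\in\mathbb C^2\oplus\mathbb C^2$, with oscillator brackets $\{z_A,\bar z_B\}=-i\delta_{AB}$. With $\tilde u=(-\bar u_2,\bar u_1)$, set

$$
p_i^\pm=\pm\tfrac12u_\pm^\dagger\sigma_iu_\pm,\qquad V=\frac{u_+\tilde u_-^\dagger-\tilde u_+u_-^\dagger}{|u_+||u_-|}. \tag{6}
$$

Reduction by the U(1) constraint $|u_+|=|u_-|$ gives the usual link phase space away from $p=0$. Likewise, $L^2(SU(2))$ with the Haar measure is the subspace of the oscillator Fock space on which both spinors have the same number of quanta. That number is twice the spin $\hat\jmath_l$ of the link. Let $G$ be the group of SU(2) gauge transformations together with these U(1) factors. The gauge-invariant Hilbert space is the $G$-invariant part of Fock space.

Let $|z\rangle$ be the normalized oscillator coherent states, and put

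$$
T(f)=\int f(z)\,|z\rangle\langle z|\,dz,\qquad T(1)=1. \tag{7}
$$

This is anti-Wick ordering. A similar prescription with heat kernel states was introduced to loop gravity in [12]. The map $T$ preserves reality and positivity, is covariant under unitary transformations of $z$, and satisfies $\|T(f)\Psi\|^2\le\langle\Psi,T(|f|^2)\Psi\rangle$. It sends $p^\pm$ to the usual momentum operators, and $V$ to the usual holonomy up to factors that tend to one at large spin.

Fix a smooth function $\rho$ with values in $[0,1]$ that vanishes near zero and equals one above some positive threshold. The threshold may be as small as we like. With $r^2=\sum_{l\in X(n)}|z_l|^2$ and $\Lambda=\ln(2+r^2)$, define

$$
\chi(n)=\rho(r^2)\,\rho\Big(\frac{\Lambda D(n)^2}{r^{12}}\Big)\prod_{l\in X(n)}\prod_\pm\rho\Big(\frac{\Lambda|u_{l\pm}|^2}{r^2}\Big). \tag{8}
$$

Our Hamiltonian, with lapse $\lambda$, is

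$$
\hat H(n)=T\big(h(n)\big),\qquad h(n)=\chi(n)H_w(n),\qquad \hat H[\lambda]=\sum_n\lambda(n)\hat H(n). \tag{9}
$$

The second factor of (8) takes the place of the exclusion of zero-volume states in [2]. The last factor deals with sparsely occupied neighbourhoods, on which the lattice derivative was already noted there to be singular. Because $\Lambda\to\infty$, the cutoff disappears on every compact set of regular configurations once the momenta are scaled up far enough.

The operator $\hat H(n)$ is symmetric, acts only on $X(n)$, and commutes with $G$. We may therefore prove estimates on Fock space and restrict them afterwards. For now we assume that $\kappa<1$, and that $\lambda$ is real and finitely supported with $|\lambda|\le1$. Only finitely many links then enter any calculation. Other bounded lapses are obtained by rescaling time.

We first make the power counting precise. For a finite set $X$ of links and real exponents $b_l$ of either sign, let $M_b=\prod_{l\in X}(1+|z_l|^2)^{b_l/2}$. Let $\Sigma^\nu(X)$ consist of the smooth functions of the $z_l$, $l\in X$, such that for every multi-index $\gamma$

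$$
|\partial^\gamma f|\le C_{\gamma,b}\,M_b\qquad\text{whenever}\qquad\sum_lb_l>\nu-|\gamma|. \tag{10}
$$

Only the sum of the exponents is restricted, so powers may be moved freely from one link to another.

We have $h(n)\in\Sigma^{2\kappa}(X(n))$. Indeed, $H_w(n)$ is a sum of polynomials in $z,\bar z$ times powers of $|u_{l\pm}|$ and $|D(n)|$, and it is homogeneous of degree $2\kappa$ in $z$. On the support of $\chi(n)$,

$$
r\ge c,\qquad c\,r\Lambda^{-1/2}\le|u_{l\pm}|\le r,\qquad|D(n)|\ge c\,r^6\Lambda^{-1/2}
$$

for some $c>0$. There $|\partial^\gamma h(n)|$ is at most $Cr^{2\kappa-|\gamma|}$ times a power of $\Lambda$, while $M_b$ is at least a constant times $r^{\sum b_l}$ divided by a power of $\Lambda$. The strict inequality in (10) absorbs the logarithms.

The Weyl symbol of $\hat H(n)$ is the convolution of $h(n)$ with a Gaussian. It lies in the same class, since $M_b(z+z')\le CM_b(z)(1+|z'|)^{\sum|b_l|}$.

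We need two facts from the Weyl calculus [13]. First, a symbol with all derivatives bounded defines a bounded operator. In particular this holds for $\Sigma^\nu$ with $\nu<0$. Second, let $\star_\theta$ be the Moyal product with Planck constant $\theta$. If all derivatives of $f$ are $O(M_{b'})$ and all those of $g$ are $O(M_{b''})$, then all derivatives of $f\star_\theta g$ are $O(M_{b'+b''})$, uniformly for $|\theta|\le1$.

Operator products correspond to $\star=\star_1$. We claim that

$$
f\in\Sigma^\nu(X),\quad g\in\Sigma^{\nu'}(X')\quad\Longrightarrow\quad f\star g-g\star f\in\Sigma^{\nu+\nu'-2}(X\cup X'). \tag{11}
$$

If $X$ and $X'$ are disjoint, the commutator vanishes. Otherwise use $g\star f=f\star_{-1}g$ to write

$$
f\star g-g\star f=\frac i2\int_{-1}^1\omega^{AB}\,\partial_Af\star_\theta\partial_Bg\;d\theta,
$$

where $\omega$ is the Poisson tensor. Apply $\partial^\gamma$ and the Leibniz rule, and consider a term in which $\gamma'$ falls on $f$ and $\gamma''$ on $g$. Suppose $\sum b_l>\nu+\nu'-2-|\gamma|$. By dividing the exponent on a common link suitably, we can write $b=b'+b''$, with $b'$ supported in $X$, $b''$ supported in $X'$, and

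$$
\sum b'_l>\nu-1-|\gamma'|,\qquad\sum b''_l>\nu'-1-|\gamma''|.
$$

The product estimate bounds this term by $CM_b$, which proves (11).

Now define $L_0(n)=\hat H(n)$ and $L_{k+1}(n)=i[\hat H[\lambda],L_k(n)]$. By (11), $L_k(n)$ is a finite sum of operators of order $\nu=2\kappa-2k(1-\kappa)$. Fix a positive integer $q>\kappa/(1-\kappa)$; for $w=1$ we can take $q=2$. Then

$$
\|L_q(n)\|\le C. \tag{12}
$$

The constant is independent of $n$, $\lambda$ and the lattice size, because only finitely many arrangements of overlapping terms occur up to translation. All of $L_0(n),\dots,L_q(n)$ act within distance $R=4q+2$ of $n$.

Next we show that $\hat H=\hat H[\lambda]$ can be exponentiated. Let $\mathcal N$ be one plus the total number of quanta on the links under consideration. Under $z\to e^{i\varphi}z$ the momenta and $\chi$ are unchanged, and $V$ becomes a combination of $e^{\pm2i\varphi}$. Since $h(n)$ is polynomial in the holonomies, $\hat H$ changes $\mathcal N$ by a bounded amount.

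Choose $\kappa'$ with $\max(\kappa,0)<\kappa'<1$. From $|h(n)|\le C(1+r^2)^{\kappa'}$ we get $\|\hat H\Psi\|\le C\|\mathcal N^{\kappa'}\Psi\|$. A vector with finitely many quanta thus satisfies $\|\hat H^k\Psi\|\le C_\Psi^{k+1}k!$, so it is analytic. By Nelson's theorem, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint [14]. The projection onto $G$-invariant states commutes with $\hat H$ and $\mathcal N$, so *$\hat H[\lambda]$ is essentially self-adjoint on the span of all spin networks*.

The same two properties control the growth of spins. For $g=\min(\mathcal N,M)^k$ with $k\ge1$ they give $|\langle[\hat H,g]\rangle|\le C\langle g^{1-(1-\kappa')/k}\rangle$, uniformly in $M$. Applying Jensen's inequality, integrating, and letting $M\to\infty$, we obtain

$$
\langle\mathcal N^k\rangle_t^{(1-\kappa')/k}\le\langle\mathcal N^k\rangle_0^{(1-\kappa')/k}+C|t|. \tag{13}
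$$

Here $C$ may depend on $k$ and on the support of $\lambda$. In particular, the evolution preserves the Schwartz space $\mathcal D=\bigcap_k{\rm Dom}\,\mathcal N^k$, on which the differentiations below are legitimate.

We turn to the light cone. The idea of bounding commutators in place of the interactions themselves is due to [15]. There the single and double commutators must be bounded, as must the commutators of the observables with the local terms. The following argument needs only (12) and applies to all bounded observables.

Let $O$ and $B$ be bounded operators on disjoint finite sets of links $X$ and $Y$. Write $O(t)=e^{it\hat H}Oe^{-it\hat H}$, and take $t\ge0$; negative times follow from $\lambda\to-\lambda$. We may assume that $B$ is a finite matrix in the occupation basis on $Y$, so that it preserves $\mathcal D$. Any $B$ is a strong limit of such matrices of no larger norm, and norm bounds pass to strong limits.

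Let $\hat H_X$ be the sum of the terms of $\hat H$ that meet $X$, and put $U(t)=e^{it\hat H}e^{-it(\hat H-\hat H_X)}$. Then

$$
O(t)=UOU^\dagger,\qquad\frac{d}{dt}U^\dagger BU=-iU^\dagger[\hat H_X(t),B]U.
$$

Since $\|[O(t),B]\|=\|[O,U^\dagger BU-B]\|$, it follows that

$$
\|[O(t),B]\|\le2\|O\|\sum_{n:\,X(n)\cap X\ne\emptyset}\int_0^t\|[\hat H(n)(t'),B]\|\,dt'. \tag{14}
$$

Let $I$ denote integration from $0$ to $t$. Taylor's formula on $\mathcal D$ reads

$$
\hat H(n)(t)=\sum_{k<q}\frac{t^k}{k!}L_k(n)+I^qL_q(n)(t).
$$

If $d(n,Y)>R$, all the possibly unbounded terms in the sum commute with $B$. With $y_n(t)=\|[L_q(n)(t),B]\|$, we then have

$$
\|[\hat H(n)(t),B]\|\le I^qy_n(t). \tag{15}
$$

By (12), $y_n\le C\|B\|$ for every $n$. Moreover, (14) can be applied to the bounded operator $O=L_q(n)$. Together with (15) this gives a closed inequality,

$$
y_n\le c^{q+1}I^{q+1}\max_{d(n',n)\le2R}y_{n'}\qquad\text{if }d(n,Y)>3R,
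$$

with a constant $c\ge1$. If $d(n,Y)>(2k+1)R$, it can be iterated $k$ times, and

$$
y_n(t)\le C\|B\|\frac{(ct)^{k(q+1)}}{(k(q+1))!}.
$$

Take $k$ as large as possible, and use $x^p/p!\le\mu^{-p}e^{\mu x}$ with $\mu^{q+1}=e^{2R}$. With $v=\mu c$, inequality (15) becomes

$$
\|[\hat H(n)(t),B]\|\le C\|B\|\,e^{v|t|-d(n,Y)}\qquad\text{if }d(n,Y)>R. \tag{16}
$$

This holds whether or not $\lambda(n)$ vanishes. Inserting it in (14) yields the Lieb–Robinson bound

$$
\|[O(t),B]\|\le C\,|X|\,\|O\|\,\|B\|\;e^{v|t|-d(X,Y)}. \tag{17}
$$

For $d(X,Y)\le R+2$ it holds trivially after enlarging $C$. The constants $C$ and $v$ depend only on $w$, $\beta$ and $\rho$.

The infinite lattice is now reached as for spin systems [16]. Let $\lambda$ and $\lambda'$ be finitely supported lapses that agree within distance $R$ of $X$. Duhamel's formula bounds the difference between the two evolutions of $O$ by

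$$
\sum_n|\lambda(n)-\lambda'(n)|\int_0^{t}\|[\hat H(n),O^\lambda(t')]\|\,dt'.
$$

Applying (16) with $O$ in the role of $B$, we find

$$
\|O^{\lambda}(t)-O^{\lambda'}(t)\|\le C\|O\|\,e^{v|t|}\sum_{n:\,\lambda(n)\ne\lambda'(n)}e^{-d(n,X)}. \tag{18}
$$

Take any lapse on $\mathbb Z^3$ with $|\lambda|\le1$ and restrict it to finite sets that exhaust the lattice. By (18), $O(t)$ converges in norm, uniformly for bounded $t$ and independently of the choice of sets. The limit maps are isometric $*$-homomorphisms, so they extend to the norm closure $\mathfrak A$ of the bounded local operators. The group law, gauge covariance and (17) all pass to the limit. We obtain a one-parameter group of automorphisms of $\mathfrak A$, which preserves its gauge-invariant part.

The convergence is also uniform over all $O$ on $X$ with $\|O\|\le1$. Hence a state given by a density matrix on every finite region keeps this property for all times. No probability escapes to infinite spin, however fast the initial spins grow towards spatial infinity.

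We must still check that (9) reproduces the classical evolution. Fix a periodic lattice, and let $\Phi_s$ be the flow of $H=\sum_n\lambda(n)H_w(n)$, without any cutoff. Let $\zeta$ be regular spinor data satisfying the Gauss and U(1) constraints. Let $\Psi_j(\zeta)$ be the normalized $G$-invariant projection of $|\sqrt j\,\zeta\rangle$. Its spins are of order $j$.

We say that a family of states $\Psi_j$ *concentrates* on an orbit $G\zeta$ if the probability distribution $|\langle z|\Psi_j\rangle|^2dz$ of $z/\sqrt j$ gives each neighbourhood of the orbit a weight tending to one as $j\to\infty$. A self-adjoint Hamiltonian has *the correct classical limit* if

$$
e^{-it\hat H}\Psi_j(\zeta),\quad t=sj^{1-\kappa},\quad\text{concentrates on }G\Phi_s(\zeta) \tag{19}
$$

whenever the trajectory is regular up to time $s$. The relation between $t$ and $s$ is dictated by homogeneity. This definition makes no reference to the ordering of $\hat H$.

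At $s=0$, (19) holds with an error $O(j^{-\infty})$, that is, smaller than any inverse power of $j$. To see this, note that the squared norm of the projected coherent state is

$$
\int_Ge^{j(\zeta^\dagger g\zeta-|\zeta|^2)}\,dg.
$$

The real part of the exponent is $-j|g\zeta-\zeta|^2/2$. By the constraints, the imaginary part is of third order in $g\zeta-\zeta$. Laplace's method on the orbit shows that the norm decreases only as a power of $j$. Before normalization, the amplitude at $z$ is at most $\exp(-{\rm dist}(z,\sqrt j\,G\zeta)^2/2)$, and the assertion follows.

For $s>0$ we use the standard Egorov argument. Write $T_j(f)=T(f(\cdot/\sqrt j))$. For smooth compactly supported $f$ and $a$ one has [17]

$$
\big\|\,ij[T_j(f),T_j(a)]-T_j(\{a,f\})\big\|\le C/j, \tag{20}
$$

where $C$ is controlled by the supports and finitely many derivatives. We also use a consequence of $|\langle z|z'\rangle|=e^{-|z-z'|^2/2}$. A product of operators $T_j(f_k)$ has norm $O(j^{-\infty})$ if the $f_k$ are polynomially bounded in their argument and in $j$, one of them has fixed compact support, and two have supports a fixed distance apart.

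Let $0\le a\le1$ be smooth, equal to one near $G\zeta$ and supported close to it, and put $a_s=a\circ\Phi_{-s}$. Choose a smooth compactly supported $f$ equal to $H$ near all the supports of the $a_s$. For large $j$ the cutoff (8) equals one there. In the evolved state we therefore have

$$
\frac d{ds}\langle T_j(a_s)\rangle=\langle Z_s\rangle+O(j^{-\infty}),
$$

where $Z_s$ is the operator inside the norm in (20), with $a_s$ for $a$.

Let $a'$ be a second such function, supported in the interior of $\{a=1\}$, and let $Q=T_j(1-a'_s)$. Replacing $a_s$ by $a_s-1$ does not change $Z_s$. Separation of supports then gives $Z_s=QZ_sQ+O(j^{-\infty})$. Since $Q^2\le Q$, the quantity $e(a)=\sup_s\langle T_j(1-a_s)\rangle\le1$ obeys

$$
e(a)\le Cj^{-1}e(a')+O(j^{-\infty}).
$$

Iterating with nested functions gives $e(a)=O(j^{-\infty})$. This proves (19) for the operator (9).

We now show that the restriction on $w$ cannot be removed by a better ordering or a different treatment of degenerate states. Let $\lambda=1$, and for the moment let $w$ be arbitrary. Consider the flat configuration $V=1$, $p^\pm_i(n,\hat a)=\delta_{ai}$. It is stationary: $F$ and $S$ vanish, and the first variation of $\sum_nF^k_{ab}(n)$ is a sum of lattice differences.

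Write $V(n,\hat a)=\exp(\alpha_{ai}\tau_i)$ and $\frac12(p_i^++p_i^-)=\delta_{ai}+\pi_{ai}$. To linear order, $\alpha$ and $\pi$ are canonically conjugate. Consider perturbations that depend only on $n_3$ and whose only non-zero entries are

$$
\alpha_{11}=-\alpha_{22}=\alpha_+,\qquad\alpha_{12}=\alpha_{21}=\alpha_\times,
$$

and likewise for $\pi$. These are exactly the perturbations that are invariant under transverse translations and odd under a quarter turn about the third axis, accompanied by the same internal rotation. Those operations are symmetries of $H$, so this sector decouples in the linearized equations.

Let $\Delta f(n_3)=\frac12(f(n_3+1)-f(n_3-1))$. From (2) and (5), $S$ is to first order a matrix of the same form, with

$$
S_+=\alpha_+-\Delta\pi_\times,\qquad S_\times=\alpha_\times+\Delta\pi_+.
$$

Through second order, $F^3_{12}=-\alpha_+^2-\alpha_\times^2$ and $F^k_{3a}=\Delta\alpha_{ak}$ for $a,k\in\{1,2\}$. The other components do not contribute at this order, and $D(n)$ has no first variation. Summation by parts gives

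$$
\begin{aligned}
\sum_{n_3}\epsilon^{ijk}E^a_iE^b_jF^k_{ab}&=\sum_{n_3}\big[-2(\alpha_+^2+\alpha_\times^2)+4(\pi_+\Delta\alpha_\times-\pi_\times\Delta\alpha_+)\big]\\
&=2\sum_{n_3}\sum_{J=+,\times}\big[(\Delta\pi_J)^2-S_J^2\big].
\end{aligned}
$$

Since ${\rm Tr}\,S^2=2(S_+^2+S_\times^2)$, the quadratic Hamiltonian per transverse vertex is

$$
2\sum_{n_3}\sum_{J=+,\times}\big[\beta^{-2}S_J^2+(\Delta\pi_J)^2\big]. \tag{21}
$$

The symplectic potential $2\sum\pi_Jd\alpha_J$ differs from $2\sum\pi_JdS_J$ by an exact form. Hence

$$
\dot\pi_J=-2\beta^{-2}S_J,\qquad\ddot\pi_J=4\beta^{-2}\Delta^2\pi_J. \tag{22}
$$

These are the two polarizations of a lattice gravitational wave.

Take the initial data $\alpha_+=\delta_{n_3,0}$, with $\alpha_\times=\pi=0$. The solution is

$$
\pi_+(s)=-\frac2{\beta^2}\sum_{k\ge0}\frac{s^{2k+1}}{(2k+1)!}\Big(\frac{2\Delta}\beta\Big)^{2k}\delta_{n_3,0}. \tag{23}
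$$

At $n_3=2k$ with $0<2k<N/2$, its leading term is $-2\beta^{-2k-2}s^{2k+1}/(2k+1)!$. So it is non-zero for all sufficiently small $s>0$. It equals the variation of $|p_{l'}|$ on a link $l'$ of that plane in direction 1.

The flow generated by $|p_l|$ on a link in direction $\hat a$ shifts $\alpha_{aa}$ and leaves the momenta fixed. Our initial data are a linear combination of such shifts. By linearity, some single link $l$ in the plane $n_3=0$ already affects $l'$. Thus for a small flow parameter $\varepsilon\neq0$ we obtain data $\zeta_\varepsilon$ that satisfy the Gauss law, remain regular up to time $s$, and have $|p_{l'}(s)|\ne1$. For the flat data $\zeta_0$ this quantity equals 1.

Now let $\hat H$ be *any* self-adjoint operator on the gauge-invariant Hilbert space that satisfies (19). The unitary $B=e^{-i\varepsilon\hat\jmath_l}$ acts as a phase rotation of $z_l$, so $B\Psi_j(\zeta_0)=\Psi_j(\zeta_\varepsilon)$ exactly. Let $O$ be the spectral projection of $\hat\jmath_{l'}/j$ onto a small closed interval around 1 that excludes $|p_{l'}(s)|$.

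At given spin $\hat\jmath$, the coherent-state distribution of $|u_+|^2$ has mean and variance $2\hat\jmath+2$. Concentration therefore implies that $\hat\jmath_{l'}/j$ converges in probability to its classical value. In the state $\Psi_j(\zeta_0)$, at $t=sj^{1-\kappa}$, this gives

$$
\|[O(t),B]\|\ge\big|\langle O(t)-B^\dagger O(t)B\rangle\big|\longrightarrow1\qquad(j\to\infty). \tag{24}
$$

If $\kappa\ge1$, then $t\le s$, and $s$ was arbitrarily small. A gauge-invariant operation on one link can thus be detected almost with certainty, nearly half-way round the lattice, after an arbitrarily short time. This contradicts (17) for large $N$, whatever the constants.

Collecting the results, we have proved the following for every real $\beta\ne0$.

*The lattice Hamiltonian (3), (5) with unit lapse has a self-adjoint quantization with the correct classical limit (19) and a light cone (17) uniform in the lattice size if and only if $w<4/3$. In that range the operator (9) has these properties:*

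*(i) For every finitely supported lapse it is essentially self-adjoint on the span of all spin networks, including those of zero volume.*

*(ii) On each periodic lattice it satisfies (19), with error $O(j^{-\infty})$.*

*(iii) It satisfies (17) for all bounded local observables, uniformly in the lattice size and in $|\lambda|\le1$.*

*(iv) For every bounded lapse on $\mathbb Z^3$, its finite-volume evolutions converge in norm to a gauge-covariant group of automorphisms of $\mathfrak A$, at the rate (18).*

The speed $v$ in (17) counts links per unit time and is the same for all geometries. By (22), gravitational waves on a flat geometry with spins of order $j$ cover only $2j^{\kappa-1}/|\beta|$ links per unit time. We show finally that the quantum cone narrows at this rate, as long as the geometry remains of that size.

Let $\phi$ be a smooth gauge-invariant function of the momenta on $X(n)$. Let it have compact support in the regular region and equal one near a given compact set $\mathcal K$. Put $\hat H_j(n)=j^\kappa T_j(\phi H_w(n))$ and $d=d(X,Y)\geq 6$. Form a comparison Hamiltonian by using $\hat H_j(n)$ in place of $\hat H(n)$ within distance $d$ of $X$.

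We estimate its evolution by the Fourier method of [18]. Let $\hat x$ run over the real and imaginary parts of the oscillator variables. For smooth compactly supported $f$, write $T_j(f)$ as an integral of the unitaries $e^{i\xi\cdot\hat x/\sqrt j}$. Since $\|[e^{i\xi\cdot\hat x},B]\|\le\|[\xi\cdot\hat x,B]\|$, we get

$$
\|[T_j(f),B]\|\le C_f\,j^{-1/2}\max\|[\hat x,B]\|, \tag{25}
$$

with the maximum over the variables on which $f$ depends.

On a link $l$ within distance $d-2$ of $X$, the time derivative of $\hat x$ is exactly $j^{\kappa-1/2}$ times a finite sum of operators $T_j(f)$. Thus $b_l(t)=\max\|[\hat x_l(t),B]\|$ satisfies both

$$
b_l\le Cj^{\kappa-1/2}t\,\|B\|\qquad\text{and}\qquad b_l\le Cj^{\kappa-1}I\max_{d(l',l)\le4}b_{l'}.
$$

Iteration as before gives $b_l\le Cj^{1/2}\|B\|\exp(v_\phi j^{\kappa-1}t-d)$ within distance 4 of $X$. Insert this in (25) or (14), and compare with the true evolution by Duhamel's formula. For unitary $B$ and normalized $\Psi,B\Psi\in\mathcal D$, the result is

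$$
\big|\langle O(t)\rangle_{B\Psi}-\langle O(t)\rangle_\Psi\big|\le C_O\,e^{v_\phi j^{\kappa-1}t-d}+2\|O\|\big(\eta(\Psi)+\eta(B\Psi)\big), \tag{26}
$$

where

$$
\eta(\Psi)=\sum_{d(n,X)\le d}\int_0^t\big\|(\hat H(n)-\hat H_j(n))e^{-it'\hat H}\Psi\big\|\,dt'.
$$

For a macroscopic observable $O=T_j(f)$, the constant $C_O$ is independent of $j$. For an arbitrary bounded one, $C_O\le Cj|X|\|O\|$.

For large $j$, the operator in $\eta$ quantizes a function that vanishes near $j\mathcal K$. So $\eta$ measures how far the evolving geometry leaves the assumed range. On a fixed periodic lattice, (ii), (13) and the Cauchy–Schwarz inequality make it $O(j^{-\infty})$ for states $\Psi_j(\zeta)$ whose trajectory stays in $\mathcal K$ up to time $s=j^{\kappa-1}t$. For $w=1$, a link has length of order $j^{1/2}$ and the speed in (26) is $v_\phi j^{-1/2}$. The *proper* speed is then bounded independently of $j$.

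The proof of (i)–(iv) used only that the local Hamiltonian is a gauge-invariant polynomial in holonomies and momenta times a power of $|D(n)|$, homogeneous of degree less than one. It therefore covers other discretizations, including the classical expression of [2] once reweighted. The converse was proved for the discretization (5). A cosmological term has degree $3w/2$ and is covered only for $w<2/3$.

Our operator differs from those of [2–4] in its ordering and on nearly degenerate or very inhomogeneous configurations, and we do not claim (17) for them. The closure of the lattice constraint algebra, the solution of the vacuum constraints and the continuum limit are not addressed here. For gravity with a dust clock, where the Hamiltonian generates physical time, (iv) provides the quantum evolution on a spatially infinite lattice.
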